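\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hitting times of points for symmetric L\'evy processes]{A short proof of Kwa\'snicki's formula for the hitting time of a point by a symmetric L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Kwa\'snicki's integral formula for the law of the first hitting time of a point by a symmetric L\'evy process on the line. An algebraic identity shows that the Laplace transform of the hitting time is a difference of two complete Bernstein functions, and the formula is then read off from one boundary limit. The argument applies to every point, gives absolute convergence of the integral, and does not need the concavity assumption of the original theorem.
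\end{abstract}

\maketitle

\section{Introduction}

In~\cite{K}, Kwa\'snicki found the generalised eigenfunctions of a symmetric L\'evy process killed at the origin. His main result, Theorem~1.1 there, expresses the law of the hitting time of a point through these functions. The aim of this note is to prove that result by a short and direct argument. We obtain it in the following stronger form.

\begin{theorem}
\label{th:main}
Consider a symmetric L\'evy process $X_t$ on $\R$ with $X_0 = 0$ and $\ex e^{i \xi X_t} = e^{-t \Psi(\xi)}$, and put $\tau_x = \inf\{t \ge 0 : X_t = x\}$. Assume that $1/(1 + \Psi)$ is integrable, and that on $(0, \infty)$ the function $\Psi$ is twice differentiable, with $\Psi' > 0$. For $\lambda > 0$ let
\begin{align*}
 r_\lambda(\xi) & = \frac{2 \lambda}{\lambda^2 - \xi^2} - \frac{\Psi'(\lambda)}{\Psi(\lambda) - \Psi(\xi)} , &
 \thet_\lambda & = \arctan \left( \frac{1}{\pi} \int_0^\infty r_\lambda(\xi) \, d\xi \right) .
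\end{align*}
Then $r_\lambda$ is integrable, $\cos \thet_\lambda \cdot r_\lambda$ is the Fourier transform of a function $G_\lambda \in L^2(\R) \cap C_0(\R)$, and the bounded continuous functions
\[
 F_\lambda(x) = \sin(\lambda |x| + \thet_\lambda) - G_\lambda(x)
\]
satisfy
\begin{equation}
\label{eq:main}
 \pr(t < \tau_x < \infty) = \frac{1}{\pi} \int_0^\infty \frac{\cos \thet_\lambda \, e^{-t \Psi(\lambda)} \Psi'(\lambda) F_\lambda(x)}{\Psi(\lambda)} \, d\lambda
\end{equation}
for every $t > 0$ and every $x \in \R$. The integral converges absolutely.
\end{theorem}

\begin{remark}
In~\cite{K}, formula~\eqref{eq:main} is proved for almost every $x$, under the extra hypothesis $2 \xi \Psi''(\xi) \le \Psi'(\xi)$. As pointed out in~\cite{JK}, the intended hypothesis is $\xi \Psi''(\xi) \le \Psi'(\xi)$, that is, concavity of $\Psi(\sqrt{\xi})$. Theorem~\ref{th:main} assumes neither inequality, so it contains both versions.
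\end{remark}

\begin{remark}
The bound~\eqref{eq:rho} below also justifies differentiating~\eqref{eq:main} in $t$ under the integral sign, any number of times.
\end{remark}

The starting point is the classical identity $\ex e^{-z \tau_x} = u_z(x) / u_z(0)$, where $u_z$ is the resolvent kernel of $X_t$. The right-hand side is holomorphic in $z \in \C \setminus (-\infty, 0]$, and its jump across the cut is easy to compute. The difficulty is to show that the function can be recovered from this jump, which oscillates in sign. The next result removes the difficulty, and it requires no regularity of $\Psi$.

\begin{theorem}
\label{th:difference}
If $X_t$ is a symmetric L\'evy process and $1/(1 + \Psi)$ is integrable, then for each $x \ne 0$ there is a constant $C$ such that both functions
\begin{equation}
\label{eq:fpm}
 f_\pm(z) = C + \frac{(u_z(x) \pm \frac{1}{4})^2}{u_z(0)} - u_z(0)
\end{equation}
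are complete Bernstein functions. Their difference is $f_+(z) - f_-(z) = u_z(x) / u_z(0)$.
\end{theorem}

To our knowledge, the only earlier proof of~\eqref{eq:main} for a general class of exponents is the one in~\cite{K}. There the oscillation is removed by integrating in $x$ against $e^{-\xi |x|}$. One computes this transform of $F_\lambda$ from its distributional Fourier transform, proves that the integrated ratio is a Stieltjes function by symmetrising a double integral, and matches the two through principal value integrals. To compare the two sides of~\eqref{eq:main} after a double Laplace transform, one must then split the integrand into an integrable part and a non-negative part. This needs the estimate $|G_\lambda(x)| \le G_\lambda(0)$, which is where concavity enters. A further argument, given in~\cite[Section~5]{JK} for the processes studied there, removes the exceptional set of~$x$. In the proof below $x$ stays fixed, and none of these steps is needed. We neither use nor reprove the results of~\cite{K} on the eigenfunction property and completeness of $F_\lambda$.

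Mucha~\cite{M} proved an analogue of~\eqref{eq:main} for non-symmetric stable processes, again by integrating against test functions, with the help of Hardy spaces and contour deformations. For other descriptions of $\tau_x$ in the stable case, see~\cite{KKPW, YYY}; for estimates of its tail, see~\cite{GR, JK}.

Several of our ingredients come from earlier work. The idea of inverting the Laplace transform through boundary values on the cut is taken from~\cite{K}. Our Lemma~\ref{lem:boundary} is a pointwise counterpart of Lemma~4.3 there, and the comparison with Brownian motion in its proof is implicit in Kwa\'snicki's definition of $G_\lambda$. The expression $u_z(0) - u_z(x)^2 / u_z(0)$ is the diagonal of the resolvent kernel of the killed process, and an integrated version of that kernel is shown to be a Stieltjes function in~\cite[Lemma~4.2]{K}. The half-plane property of $f_\pm$ is a $2 \times 2$ case of a known fact: Schur complements and principal pivot transforms preserve positivity of the imaginary part, see~\cite{PT} and also~\cite{GT}. Our contribution is to apply this with the real shifts $\pm \frac{1}{4}$ in~\eqref{eq:fpm}, which isolate $u_z(x) / u_z(0)$ while keeping both functions bounded below on $(0, \infty)$.

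The classical facts that we use are stated in Preliminaries. In Section~\ref{sec:boundary} the functions $F_\lambda$ are identified as boundary values. Both theorems are proved in Section~\ref{sec:hitting}, and Section~\ref{sec:examples} gives two examples.

\section{Preliminaries}

\subsection{Complete Bernstein functions}

A \emph{complete Bernstein function} is a function on $\C \setminus (-\infty, 0]$ of the form
\begin{equation}
\label{eq:cbf}
 f(z) = c_1 + c_2 z + \frac{1}{\pi} \int_{(0, \infty)} \frac{z}{z + s} \, \frac{m(ds)}{s} ,
\end{equation}
with $c_1, c_2 \ge 0$ and a non-negative measure $m$ such that $\int (s + s^2)^{-1} m(ds) < \infty$. By dominated convergence, $c_1 = f(0^+)$ and $c_2 = \lim_{z \to +\infty} f(z) / z$. We write $f(-s + i0)$ for the limit of $f(-s + i \eps)$ as $\eps \to 0^+$.

\begin{proposition}[{\cite[Theorem~6.2]{SSV}}]
\label{prop:pick}
Suppose that $f$ is holomorphic in $\C \setminus (-\infty, 0]$, that $f \ge 0$ on $(0, \infty)$, and that $\im f(z) \ge 0$ when $\im z > 0$. Then $f$ is a complete Bernstein function.\qed
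\end{proposition}

\begin{proposition}[{Fatou, de la Vall\'ee Poussin; see~\cite[Theorems~2.2(v) and~3.1(ii)]{GT}}]
\label{prop:fatou}
In~\eqref{eq:cbf}, the absolutely continuous part of $m$ has density $\im f(-s + i0)$, and the singular part is carried by the set of those $s$ for which $\im f(-s + i \eps) \to \infty$ as $\eps \to 0^+$. In particular, if $f(-s + i0)$ exists and is finite for every $s > 0$, then $m(ds) = \im f(-s + i0) \, ds$.\qed
\end{proposition}

\subsection{L\'evy processes}

Let $X_t$ be symmetric, so that $\Psi$ is continuous, even and non-negative, and let $1/(1 + \Psi)$ be integrable. Then
\begin{equation}
\label{eq:u}
 u_z(x) = \frac{1}{\pi} \int_0^\infty \frac{\cos(\xi x)}{z + \Psi(\xi)} \, d\xi
\end{equation}
is a holomorphic function of $z \in \C \setminus (-\infty, 0]$. The function $u_z(0)$ has no zeros there, because it is positive for $z > 0$ and non-real for non-real $z$. For $z > 0$, $u_z$ is the continuous density of the resolvent of $X_t$, and
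\begin{equation}
\label{eq:hit}
 \ex e^{-z \tau_x} = \frac{u_z(x)}{u_z(0)} ,
\end{equation}
where $e^{-\infty} = 0$; see~\cite[Theorem~II.19]{B} or~\cite[Theorem~43.3]{S}.

We also need the well-known bound (see, for example, \cite{Y})
\begin{equation}
\label{eq:H}
 u_z(0) - u_z(x) \le H(x) := \frac{1}{\pi} \int_0^\infty \frac{1 - \cos(\xi x)}{\Psi(\xi)} \, d\xi < \infty , \qquad z > 0 .
\end{equation}
We recall why $H(x)$ is finite. Since $e^{-\Psi} \le 1/(1 + \Psi)$, the variable $X_1$ has a density, so $\Psi(\xi) > 0$ for $\xi > 0$ and $\Psi(\xi) \to \infty$ as $\xi \to \infty$. Hence $1/\Psi$ is integrable away from the origin. Near the origin the integrand in~\eqref{eq:H} is bounded, since $\liminf_{\xi \to 0} \Psi(\xi) / \xi^2 > 0$ by the L\'evy--Khintchine formula and Fatou's lemma.

\section{Eigenfunctions as boundary values}
\label{sec:boundary}

Under the assumptions of Theorem~\ref{th:main}, $\Psi$ is an increasing $C^1$ diffeomorphism of $(0, \infty)$ onto itself. Thus $-\Psi(\lambda)$ runs through all of $(-\infty, 0)$.

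\begin{lemma}
\label{lem:boundary}
Let $\Psi$ be as in Theorem~\ref{th:main} and $\lambda > 0$. Then $r_\lambda$ is integrable, $G_\lambda \in L^2(\R) \cap C_0(\R)$ and $F_\lambda(0) = 0$. For every $x \in \R$ the limit $u^+(x) = u_{-\Psi(\lambda) + i0}(x)$ exists and is finite, $u^+(0) \ne 0$, and
\begin{equation}
\label{eq:jump}
 \im \frac{u^+(x)}{u^+(0)} = -\cos \thet_\lambda \, F_\lambda(x) .
\end{equation}
\end{lemma}

\begin{proof}
We have $r_\lambda = 1/a - 1/b$, where
\[
 a(\xi) = \frac{\Psi(\xi) - \Psi(\lambda)}{\Psi'(\lambda)} , \qquad b(\xi) = \frac{\xi^2 - \lambda^2}{2 \lambda} .
\]
On $[0, \infty)$ both $a$ and $b$ vanish only at $\lambda$, and both equal $(\xi - \lambda) + O((\xi - \lambda)^2)$ near that point. Their reciprocals are bounded and integrable near infinity. So the even function $r_\lambda = (b - a)/(ab)$ is bounded and integrable, and
\[
 G_\lambda(x) = \frac{\cos \thet_\lambda}{\pi} \int_0^\infty r_\lambda(\xi) \cos(\xi x) \, d\xi
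\]
belongs to $L^2(\R) \cap C_0(\R)$. Moreover, $G_\lambda(0) = \sin \thet_\lambda$, so $F_\lambda(0) = 0$.

For $z = -\Psi(\lambda) + i \eps \Psi'(\lambda)$ with $\eps > 0$, formula~\eqref{eq:u} reads
\[
 \Psi'(\lambda) u_z(x) = \frac{1}{\pi} \int_0^\infty \frac{\cos(\xi x)}{b(\xi) + i \eps} \, d\xi + \frac{1}{\pi} \int_0^\infty \left( \frac{1}{a(\xi) + i \eps} - \frac{1}{b(\xi) + i \eps} \right) \cos(\xi x) \, d\xi .
\]
The first term is an elementary Fourier integral. It equals $\lambda e^{-k |x|} / k$, where $k^2 = -\lambda^2 + 2 i \lambda \eps$ and $\re k > 0$, and we have $k \to i \lambda$ as $\eps \to 0^+$. In the second term the bracket has modulus at most $|b - a| / |ab| = |r_\lambda|$, so dominated convergence applies. Therefore
\[
 \cos \thet_\lambda \, \Psi'(\lambda) u^+(x) = -i \cos \thet_\lambda \, e^{-i \lambda |x|} + G_\lambda(x) .
\]
At $x = 0$ the right-hand side is $-i e^{i \thet_\lambda} \ne 0$. Hence
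\[
 \frac{u^+(x)}{u^+(0)} = \cos \thet_\lambda \, e^{-i (\lambda |x| + \thet_\lambda)} + i e^{-i \thet_\lambda} G_\lambda(x) ,
\]
and~\eqref{eq:jump} is the imaginary part of this identity.
\end{proof}

\section{Distribution of the hitting time}
\label{sec:hitting}

\begin{proof}[Proof of Theorem~\ref{th:difference}]
Fix the sign in~\eqref{eq:fpm}, and write $u = u_z(0)$ and $w = u_z(x) \pm \frac{1}{4}$. The function $f_\pm = C + w^2/u - u$ is holomorphic in $\C \setminus (-\infty, 0]$. We check the other two conditions of Proposition~\ref{prop:pick}.

Let $\im z > 0$. The weights $1 + \cos(\xi x)$ and $1 - \cos(\xi x)$ are positive almost everywhere, and a real shift does not change imaginary parts. So by~\eqref{eq:u}, both $u + w$ and $u - w$ lie in the open lower half-plane. The sum of their reciprocals lies in the open upper half-plane, and hence so does
\[
 -2 \left( \frac{1}{u + w} + \frac{1}{u - w} \right)^{-1} = \frac{w^2}{u} - u .
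\]

Now let $z > 0$. Then $u > 0$ and $w$ is real, so by~\eqref{eq:H},
\[
 \frac{w^2}{u} - u = \frac{(u - w)^2}{u} - 2 (u - w) \ge -2 H(x) - \frac{1}{2} .
\]
Thus we may take $C = 2 H(x) + \frac{1}{2}$. The formula for $f_+ - f_-$ follows by expanding the squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The assertions about $r_\lambda$, $G_\lambda$ and $F_\lambda$ that precede~\eqref{eq:main} follow from Lemma~\ref{lem:boundary}. For $x = 0$ both sides of~\eqref{eq:main} vanish. Fix $x \ne 0$, and put $h(z) = u_z(x) / u_z(0)$ and $\rho(s) = -\im h(-s + i0)$.

By Lemma~\ref{lem:boundary}, the complete Bernstein functions $f_\pm$ of Theorem~\ref{th:difference} have finite limits $f_\pm(-s + i0)$ for every $s > 0$. By Proposition~\ref{prop:fatou}, their measures in~\eqref{eq:cbf} are $\im f_\pm(-s + i0) \, ds$. Subtracting the two representations, we find that
\begin{equation}
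\label{eq:rho}
 \int_0^\infty \frac{|\rho(s)|}{s (1 + s)} \, ds < \infty
\end{equation}
and
\[
 h(z) = h(0^+) - \frac{1}{\pi} \int_0^\infty \frac{z}{z + s} \, \frac{\rho(s)}{s} \, ds , \qquad z > 0 .
\]
There is no linear term, because $0 \le h(z) \le 1$ for $z > 0$ by~\eqref{eq:hit}. The same identity gives $h(0^+) = \pr(\tau_x < \infty)$. Consequently, for $z > 0$,
\begin{align*}
 \int_0^\infty e^{-z t} \, \pr(t < \tau_x < \infty) \, dt & = \frac{h(0^+) - h(z)}{z} = \frac{1}{\pi} \int_0^\infty \frac{1}{z + s} \, \frac{\rho(s)}{s} \, ds \\
 & = \int_0^\infty e^{-z t} \left( \frac{1}{\pi} \int_0^\infty e^{-t s} \, \frac{\rho(s)}{s} \, ds \right) dt ,
\end{align*}
where Fubini's theorem applies by~\eqref{eq:rho}. Again by~\eqref{eq:rho}, the inner integral converges absolutely and is continuous in $t > 0$. Since $\pr(t < \tau_x < \infty)$ is right-continuous in $t$, uniqueness of the Laplace transform yields
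\[
 \pr(t < \tau_x < \infty) = \frac{1}{\pi} \int_0^\infty e^{-t s} \, \frac{\rho(s)}{s} \, ds
\]
for every $t > 0$. Finally, $\rho(\Psi(\lambda)) = \cos \thet_\lambda \, F_\lambda(x)$ by~\eqref{eq:jump}, so the substitution $s = \Psi(\lambda)$ gives~\eqref{eq:main}.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example makes the decomposition of Theorem~\ref{th:difference} explicit. The second shows that dropping concavity enlarges the class of processes covered.

\begin{example}
For Brownian motion, $\Psi(\xi) = \xi^2$, we have $r_\lambda = 0$, $\thet_\lambda = 0$ and $F_\lambda(x) = \sin(\lambda |x|)$. Here $u_z(x) = e^{-\sqrt{z} |x|} / (2 \sqrt{z})$, and so
\[
 \im f_\pm(-\lambda^2 + i0) = \frac{1}{\lambda} \left( \sin(\lambda |x|) \mp \frac{\lambda}{4} \right)^2 + \frac{\lambda}{16} .
\]
Both densities are positive, and their difference is the oscillating function $-\sin(\lambda |x|)$. Formula~\eqref{eq:main} becomes
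\[
 \pr(t < \tau_x < \infty) = \frac{2}{\pi} \int_0^\infty e^{-t \lambda^2} \, \frac{\sin(\lambda |x|)}{\lambda} \, d\lambda = \pr(|X_t| < |x|) ,
\]
in agreement with the reflection principle.
\end{example}

\begin{example}
The exponent $\Psi(\xi) = \xi^2 + 9 (1 - \cos \xi)$ is given in~\cite[Section~5]{K} as a case to which the hitting time theorem of that paper does not apply. Indeed, $\xi \Psi''(\xi) - \Psi'(\xi) = 18 \pi > 0$ at $\xi = 2 \pi$. However, $\Psi$ is smooth, $\Psi(\xi) \ge \xi^2$, and $\Psi'(\xi) = 2 \xi + 9 \sin \xi > 0$ for $\xi > 0$, because the minimum of $\sin \xi / \xi$ is $-0.217\ldots > -2/9$. By Theorem~\ref{th:main}, formula~\eqref{eq:main} holds for this process for all $t > 0$ and $x \in \R$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B}
J.~Bertoin, \emph{L\'evy Processes}. Cambridge University Press, Cambridge, 1996.

\bibitem{GT}
F.~Gesztesy, E.~Tsekanovskii, \emph{On matrix-valued Herglotz functions}. Math. Nachr. 218 (2000), 61--138. arXiv:funct-an/9712004.

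\bibitem{GR}
T.~Grzywny, M.~Ryznar, \emph{Hitting times of points and intervals for symmetric L\'evy processes}. Potential Anal. 46 (2017), 739--777. arXiv:1501.04639.

\bibitem{JK}
T.~Juszczyszyn, M.~Kwa\'snicki, \emph{Hitting times of points for symmetric L\'evy processes with completely monotone jumps}. Electron. J. Probab. 20 (2015). arXiv:1403.3714.

\bibitem{KKPW}
A.~Kuznetsov, A.~E.~Kyprianou, J.~C.~Pardo, A.~R.~Watson, \emph{The hitting time of zero for a stable process}. Electron. J. Probab. 19 (2014), no.~30, 1--26.

\bibitem{K}
M.~Kwa\'snicki, \emph{Spectral theory for symmetric one-dimensional L\'evy processes killed upon hitting the origin}. Electron. J. Probab. 17 (2012), no.~83, 1--29. arXiv:1110.5894.

\bibitem{M}
J.~Mucha, \emph{Spectral theory for one-dimensional (non-symmetric) stable processes killed upon hitting the origin}. Electron. J. Probab. 26 (2021), 1--33. arXiv:1910.12821.

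\bibitem{PT}
J.~E.~Pascoe, R.~Tully-Doyle, \emph{Monotonicity of the principal pivot transform}. arXiv:2108.05910.

\bibitem{S}
K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge, 1999.

\bibitem{SSV}
R.~L.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}. De Gruyter, Berlin, 2010.

\bibitem{Y}
K.~Yano, \emph{Excursions away from a regular point for one-dimensional symmetric L\'evy processes without Gaussian part}. Potential Anal. 32 (2010), 305--341. arXiv:0805.3881.

\bibitem{YYY}
K.~Yano, Y.~Yano, M.~Yor, \emph{On the laws of first hitting times of points for one-dimensional symmetric stable L\'evy processes}. In: S\'eminaire de Probabilit\'es XLII, Springer, Berlin, 2009. arXiv:0811.2046.

\end{thebibliography}

\end{document}
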